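\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Sums of Products of Sets with Full Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mili\'cevi\'c showed that for $l\le 3$, every $k$ and every $\epsilon>0$, there is a set $A\subset\Z_q$, for a suitable $q$, with $A-A=\Z_q$ and $|lA^2+kA|<\epsilon q$. We extend this to $l\le 6$, and we show that it is false for $l\ge 10$: if $A-A=\Z_q$, then $|10A^2+6A|\ge cq$ for an absolute constant $c>0$. We also prove that $A-A=\Z_q$ implies $40A^2=\Z_q$ for every modulus $q$, which settles a conjecture of Mili\'cevi\'c.
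\end{abstract}

\section{Introduction}

A subset of $\Z_q$ can have all possible differences and still have very few sums of any prescribed length.

\begin{theorem}[Haight \cite{Haight}; see also Ruzsa \cite{Ruzsa}]
For all $k\in\mathbb N$ and $\epsilon>0$ there are $q$ and $A\subset\Z_q$ with $A-A=\Z_q$ and $|kA|<\epsilon q$.
\end{theorem}

Nathanson \cite{Nat1,Nat2} extended Ruzsa's construction to other rings and linear forms, and Kravitz \cite{Kravitz} recently used it to determine which inequalities between sums of dilates always hold. Nathanson also asked what happens for polynomials. Write $A^m$ for the set of products of $m$ elements of $A$, so that $lA^2+kA$ consists of the sums of $l$ products of two elements and $k$ further elements. To our knowledge, the strongest result on these sets has been the following.

\begin{theorem}[Mili\'cevi\'c \cite{Mil}]\label{old}
For $l\in\{1,2,3\}$, $k\in\mathbb N_0$ and $\epsilon>0$, there are a square-free $q$, with all prime factors as large as we wish, and $A\subset\Z_q$ such that $A-A=\Z_q$ and $|lA^2+kA|<\epsilon q$.
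\end{theorem}

For prime $q$, a theorem of Glibichuk and Rudnev \cite{GR} shows that $A-A=\Z_q$ forces $10A^2=\Z_q$. This suggested that an obstruction might exist for all moduli.

\begin{conjecture}[Mili\'cevi\'c \cite{Mil}]\label{conj}
For some absolute constant $l$, every $A\subset\Z_q$ with $A-A=\Z_q$ satisfies $lA^2+lA=\Z_q$.
\end{conjecture}

Our main result doubles the range of Theorem~\ref{old}.

\begin{theorem}\label{main}
For $1\le l\le 6$, $k\in\mathbb N_0$ and $\epsilon>0$, there are $q$ and $A\subset\Z_q$ such that
\[A-A=\Z_q\quad\text{and}\quad |lA^2+kA|<\epsilon q.\]
The modulus $q$ may be taken square-free, with all prime factors as large as we wish.
\end{theorem}

In the other direction, we prove Conjecture~\ref{conj}, in every degree and with no need for linear terms.

\begin{theorem}\label{cover}
Let $q\in\mathbb N$ and let $A\subset\Z_q$ satisfy $A-A=\Z_q$. Then $40A^2=34A^2+6A=\Z_q$, and $80A^m=\Z_q$ for every $m\ge2$.
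\end{theorem}

Far fewer products are enough to rule out a small image. Let $\tau(q)$ denote the number of divisors of $q$.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, whenever $A\subset\Z_q$ and $A-A=\Z_q$,
\begin{itemize}
\item[(i)] $|3A^2+2A|\ge q/\tau(q)$;
\item[(ii)] $|9A^2+3A|\ge q/\sum_{d\mid q}d^{-1}$;
\item[(iii)] $|10A^2+6A|\ge cq$.
\end{itemize}
Moreover, $|10A^2+6A|=(1-o(1))q$ as the smallest prime factor of $q$ tends to infinity.
\end{theorem}

Thus the largest $l$ for which the conclusion of Theorem~\ref{main} holds lies between $6$ and $9$. We have not determined it exactly. Since $\tau(q)=q^{o(1)}$, part (i) shows that no power saving is possible for $l\ge3$ and $k\ge2$, which answers part of \cite[Question 7.1]{Mil}.

\section{Overview of the Proofs}

In Section 3 we recall the reduction, due to Ruzsa and Mili\'cevi\'c, to a single expression in which each variable has its own map. We regard the variables as players who cannot communicate.

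In Section 4 we show that a bounded amount of communication can be simulated. If one player had coarse information about the others, he could push the expression out of a fixed interval modulo a prime. A hat guessing strategy ensures that, among boundedly many primes, there is always one at which a player guesses this information correctly. This deals with every expression having at most six products, apart from those with one particular quadratic part. That exception is treated in Section 5, using pairs of primes.

In Section 6 we write down sums of products that are inner products of independent, well-spread random vectors. Their Fourier coefficients decay with the order of the character, which gives Theorem~\ref{cover} and Theorem~\ref{lower}(i), (ii). For ten products the resulting series diverges. In Section 7 we nevertheless bound the zero set of the density, by comparing it with an analytic function of Gaussian variables.

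\section{Separation of Functions and Initial Steps}

An \emph{$(l,k)$-expression} with $n$ \emph{players} is a formal sum of $l$ products of two symbols and of $k$ single symbols, taken from $a_1,a_1',\dots,a_n,a_n'$, in which every index occurs. Given maps $\alpha_i\colon\Z_q\to\Z_q$, we evaluate it at $(x_1,\dots,x_n)\in\Z_q^n$ by putting
\[a_i=\alpha_i(x_i),\qquad a_i'=\alpha_i(x_i)+x_i.\]
So player $i$ sees $x_i$ and chooses a pair with difference $x_i$. An expression is \emph{small} if for all $\epsilon>0$ and $P$ there are a square-free $q$, with no prime factor below $P$, and maps for which it takes at most $\epsilon q$ values. Exchanging the two symbols of a player does not affect this property.

The next statement is a case of \cite[Proposition 3.1]{Mil}, which follows Ruzsa \cite{Ruzsa}. We include the short proof.

\begin{proposition}\label{sep}
If every $(l,k)$-expression is small, then the conclusion of Theorem~\ref{main} holds for $l$ and $k$.
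\end{proposition}

\begin{proof}
Fix $\delta>0$. We construct moduli $q_s$ and maps $\varphi_s$ on $\Z_{q_s}$ as follows. Let $A_s=\{\varphi_s(x),\varphi_s(x)+x: x\in\Z_{q_s}\}$, so that $A_s-A_s=\Z_{q_s}$. Let $V_s$ be the set of elements of $lA_s^2+kA_s$ that can be formed using at most $s$ different values of $x$. We require $|V_s|\le s\delta q_s$. The case $s=2l+k$ then proves the proposition.

Start with $q_0=1$. Given $q_s$, consider all pairs consisting of an $(l,k)$-expression $E$ with $s+1$ players and a tuple $(y_1,\dots,y_{s+1})$ of distinct elements of $\Z_{q_s}$. For each pair choose a square-free modulus $r$, made of new large primes, and maps $\alpha_i$ on $\Z_r$, so that the densities of the images of the expressions add up to at most $\delta$. Let $q_{s+1}$ be $q_s$ times the product of all these $r$. Define $\varphi_{s+1}(x)$ to be $\varphi_s(x\bmod q_s)$ modulo $q_s$. Modulo each $r$, let it be $\alpha_i(x\bmod r)$ if $x\equiv y_i\pmod{q_s}$, and $0$ if there is no such $i$.

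Take an element of $V_{s+1}$. If the values of $x$ forming it have at most $s$ residues modulo $q_s$, then it reduces to an element of $V_s$. Otherwise it reduces, modulo one of the $r$, to an element of the corresponding image. Hence $|V_{s+1}|\le(s+1)\delta q_{s+1}$.
\end{proof}

As in \cite{Mil}, defining maps coordinatewise gives the following.

\begin{observation}\label{prod}
Suppose that $q_1,q_2,\dots$ are square-free and pairwise coprime, and that for suitable maps $E$ misses at least $\delta_jq_j$ values in $\Z_{q_j}$. If $\sum_j\delta_j=\infty$, then $E$ is small.
\end{observation}

\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and $e_d(t)=\exp(2\pi\sqrt{-1}\,t/d)$. The distance from a real number $t$ to $\Z$ is $\|t\|$. In Sections 4 and 5, implied constants may depend on the expression. In Sections 6 and 7 they are absolute.

\section{Sets $A$ with small $5A^2+kA$}

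Put $\mathbf a_i=(a_i,a_i')$ and $\mathbf 1=(1,1)$. Every expression has the form
\[E=\sum_{i<j}B_{ij}(\mathbf a_i,\mathbf a_j)+\sum_iQ_i(\mathbf a_i),\]
where the \emph{block} $B_{ij}$ is the sum of the products that contain one symbol of player $i$ and one of player $j$. Its \emph{weight} $w_{ij}=B_{ij}(\mathbf 1,\mathbf 1)$ is the number of these products.

Call $E$ \emph{tame} if for every large prime $p\equiv1\pmod4$ there are maps on $\Z_p$ under which each block $B_{ij}$ is congruent to a sum of $O(1)$ terms $m(x_i)m'(x_j)$, where $m,m'$ are integer-valued functions of size $O(\sqrt p)$. Tameness depends only on the blocks, and it holds in particular if they can all be made zero.

\begin{proposition}\label{tame}
Every tame expression is small.
\end{proposition}

\subsection{Guessing in place of communication}

For two players, the next lemma is the known fact that complete bipartite graphs have unbounded hat guessing number \cite{BHKL}; see also \cite{GG}. We recall that argument and then extend it to more players.

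\begin{lemma}\label{hat}
For every $n$ and every finite alphabet $\Sigma$ there are $N$, a map $\lambda\colon[N]\to[n]$ and maps $g_1,\dots,g_N\colon\Sigma^N\to\Sigma^n$ with the following property. For every $n\times N$ matrix over $\Sigma$ there is an $r$ such that $g_r$, applied to row $\lambda(r)$, gives column $r$.
\end{lemma}

\begin{proof}
Player $i$ sees row $i$, and player $\lambda(r)$, the \emph{leader} of column $r$, guesses that column. The case $n=1$ is trivial.

Let $n=2$ and $M=|\Sigma|$. Take $M$ columns led by player 2, and let $m\in\Sigma^M$ be the entries of player 1 in them. Take one further column, led by player 1, for each map $\phi\colon\Sigma^M\to\Sigma$. There player 1 guesses that the entry $h_\phi$ of player 2 is $\phi(m)$. Player 2 forms the list of all $m'\in\Sigma^M$ such that $\phi(m')\ne h_\phi$ for every $\phi$. This list has fewer than $M$ members, since otherwise some $\phi$ would map it onto $\Sigma$. In his $r$-th column he guesses the $r$-th entry of the $r$-th member of the list, if there is one. If all guesses of player 1 are wrong, then $m$ is on the list, and so one guess of player 2 is right.

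To pass from $n\ge2$ to $n+1$, take an inner strategy for $n$ players over $\Sigma^2$, with $N$ columns, and an outer strategy for two players over $\Sigma^N$, with $N'$ columns. Use $N'$ groups of $N$ columns. Players $n$ and $n+1$ apply the outer strategy, treating each group as one column. Thus in each group one of them guesses both of their rows, and in some group he is right. Within each group we apply the inner strategy. Players $i<n$ write each of their entries twice, and the outer leader of the group acts as the $n$-th player, with his guess of the two rows as his row. In a group where the outer guess is right, some inner guess is right.
\end{proof}

Let $E$ be tame, let $p\equiv1\pmod 4$ be large, and let $\mathbf a_j(x_j)$ be the pairs supplied by tameness. For $\mathbf s\in\Z_p^n$, write $E(\mathbf x,\mathbf s)$ for the value of $E$ at the pairs $\mathbf a_j(x_j)+s_j\mathbf 1$. These pairs still have differences $x_j$.

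\begin{lemma}\label{leader}
There is $M$, depending only on $E$, such that the following holds for each player $i$. There are colourings $h_1,\dots,h_n\colon\Z_p\to[M]$, shifts $s_j=s_j(x_j)$ for $j\ne i$, and a shift $s_i$ depending only on $(h_1(x_1),\dots,h_n(x_n))$, such that $\|E(\mathbf x,\mathbf s)/p\|>1/20$ for all $\mathbf x$.
\end{lemma}

\begin{proof}
We first find a set $S\subset\Z_p$ of size $O(1)$ and maps $s_j\colon\Z_p\to S$, for $j\ne i$, such that for every $\mathbf x$ some $s_i\in S$ gives $\|E(\mathbf x,\mathbf s)/p\|\ge1/10$. As a polynomial in $s_i$, the expression has degree at most two. The coefficient $\kappa$ of $s_i^2$ is the number of products in $Q_i$.

If $\kappa>0$, take $s_j=0$ for $j\neq i$, and let $\sigma=\lfloor\sqrt{p/(4\kappa)}\rfloor$. The second difference of the values at $s_i=-\sigma,0,\sigma$ is $2\kappa\sigma^2=(1/2+o(1))p$, so one of these three choices works.

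If $\kappa=0$, the coefficient of $s_i$ is
\begin{equation}\label{slope}
\mu+\sum_{j\ne i}\bigl(B_{ij}(\mathbf 1,\mathbf a_j(x_j))+w_{ij}s_j\bigr),
\end{equation}
where $\mu$ is the number of single symbols of player $i$, and we ignore the order of the indices of a block. If all $w_{ij}$ vanish, then $\mu>0$, and one of $s_i=0$, $s_i=\lfloor p/(2\mu)\rfloor$ works. Otherwise put $K=100l$. When $w_{ij}>0$, player $j$ can choose $s_j\in\{\lfloor tp/K\rfloor:0\le t<K\}$ to bring his term in \eqref{slope} within $(w_{ij}/K+o(1))p$ of any prescribed residue. Let one such player aim at $\lfloor p/2\rfloor$ and the others at $0$. Then \eqref{slope} is within $p/50$ of $p/2$, and one of $s_i=0$, $s_i=1$ works.

For each fixed $\mathbf s\in S^n$, bilinearity gives
\[E(\mathbf x,\mathbf s)=\sum_{j<j'}B_{jj'}(\mathbf a_j(x_j),\mathbf a_{j'}(x_{j'}))+\sum_jR_{j,\mathbf s}(x_j)\]
for some functions $R_{j,\mathbf s}$. Let the colour of $x_j$ record $s_j(x_j)$, if $j\ne i$, together with the following numbers, rounded to a small fixed precision: $R_{j,\mathbf s}(x_j)/p\bmod 1$ for all $\mathbf s\in S^n$, and $m(x_j)/\sqrt p$ for all the functions $m$ in the definition of tameness. There are $O(1)$ colours. For a suitable precision, two tuples $\mathbf x$ with the same colours give values of $E(\mathbf x,\mathbf s)/p$ within $1/30$ of each other modulo $1$, for every $\mathbf s\in S^n$. For each tuple of colours that occurs, choose an $s_i$ that works for one representative. Since $1/10-1/30>1/20$, this proves the lemma.
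\end{proof}

\begin{proof}[Proof of Proposition~\ref{tame}]
Take $M$ from Lemma~\ref{leader}, and $N,\lambda$ from Lemma~\ref{hat} with $\Sigma=[M]$. Let $q=p_1\cdots p_N$ be a product of any distinct large primes congruent to $1$ modulo $4$. For each $r$, apply Lemma~\ref{leader} to $p_r$ with $i=\lambda(r)$. An input $\mathbf x\in\Z_q^n$ gives a matrix whose $(j,r)$ entry is the colour of $x_j\bmod p_r$, and row $j$ depends only on $x_j$.

Modulo $p_r$, each player other than the leader uses his shift from Lemma~\ref{leader}. The leader uses the shift belonging to his guess of column $r$. This defines maps $\alpha_j$ on $\Z_q$. Some guess is always right, so $E$ misses the set
\[\{t\in\Z_q:\|t/p_r\|\le1/20\text{ for all }r\},\]
which has density at least $11^{-N}$. As $N$ does not depend on the primes, Observation~\ref{prod} applies.
\end{proof}

\subsection{Expressions with at most six products}

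\begin{proposition}\label{class}
An expression with at most six products is tame unless, after renaming players and exchanging symbols within pairs, its quadratic part is
\begin{equation}\label{exc}
ab+a'b'+(a+a')c+(b+b')c'.
\end{equation}
\end{proposition}

Consider a block $B$ of weight $w$ between players with symbols $a,a'$ and $b,b'$. Put $u=a+a'$, $x=a'-a$, $v=b+b'$ and $y=b'-b$. Each product in $B$ is $\frac14(u-\varepsilon x)(v-\varepsilon'y)$ for some signs $\varepsilon,\varepsilon'$. Let $\tau_0$ and $\sigma_0$ be the averages of these two signs over the products; we call them the \emph{centres} of $B$ at the two players. Then
\[4B=w(u-\tau_0x)(v-\sigma_0y)+\kappa xy,\qquad \kappa=\sum(\varepsilon-\tau_0)(\varepsilon'-\sigma_0).\]
The block is \emph{split} if $\kappa=0$, and \emph{rigid} otherwise. A player \emph{plays} $\tau\in\mathbb Q(\sqrt{-1})$ if he takes $u=\tau x$, which makes sense modulo large primes $p\equiv1\pmod4$. Playing $1$ sets $a=0$, and playing $-1$ sets $a'=0$. We use four simple facts.

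\begin{itemize}
\item[(F1)] A player who plays his centre of a split block \emph{kills} it: the block vanishes whatever the other player does. A block of weight 1 is split, with both centres in $\{\pm1\}$. A split block of weight 2 has at least one centre in $\{\pm1\}$.
\item[(F2)] A rigid block has weight at least 2, and its centres lie in $(-1,1)$. If one of its players plays a number other than his centre, the other has a \emph{reply} that makes the block vanish. A rigid block of weight 2 equals $\frac12(uv\pm xy)$, and vanishes when the numbers played have product $\mp1$.
\item[(F3)] Suppose that the symbols can be coloured red and blue so that each player has both colours and each product in a block is monochromatic. Then the blocks are tame. Indeed, let $\jmath^2=-1$ in $\Z_p$. Division with remainder in the Gaussian integers writes every $x\in\Z_p$ as $m+\jmath m'$ with integers $|m|,|m'|\le\sqrt p$. Give the red symbol the value $\pm m$ and the blue symbol the value $\pm\jmath m'$, with signs chosen so that $a'-a=x$.
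\item[(F4)] The edges of a rooted tree can be assigned to distinct endpoints other than the root. Hence the edges of a connected multigraph with no more edges than vertices can be assigned to distinct endpoints.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{class}]
Suppose that the expression is not tame, and pass to a minimal set of players whose mutual blocks are not tame. Let $G$ be the graph on these players whose edges are the non-zero blocks. By minimality, $G$ is connected and no player can kill all his blocks at once. In particular, a player who lies in no rigid block has at least two blocks, and their centres at him are not all equal. We distinguish cases by the number of rigid blocks.

\medskip\noindent\textbf{Case 1: no rigid block.} The graph has minimum degree at least 2 and at most six edges. So it is a cycle, a theta graph (three internally disjoint paths with common ends), two triangles sharing a vertex, or $K_4$. A cycle is tame by (F4).

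A theta graph has at least five edges, so at most one of all the centres lies outside $\{\pm1\}$. One of the two players of degree 3 can therefore kill two of his blocks. The remaining blocks form a tree, which we root at him, and (F4) applies.

For two triangles, all weights are 1. If the common player can kill a block in each triangle, we again finish with a tree. Otherwise he uses only $a$ in one triangle and only $a'$ in the other, and the blocks are
\[ab+b'c+c'a+a'd+d'e+e'a'.\]
Apply (F3) with $a,b,c',d',e$ red.

For $K_4$, each player uses a \emph{major} symbol twice and a \emph{minor} symbol once. Let him point to the other player in the product containing his minor symbol. If no two players point to each other, set all major symbols to zero. If there are two such pairs, apply (F3) with the major symbols red. Suppose that $\{1,2\}$ is the only such pair. Following the arrows from any player leads to this pair. Let $S$ be the set of players from which we reach 1 before 2, including 1 itself. By symmetry we may assume that $|S|\le2$. Set to zero the minor symbols of the players in $S$ and the major symbols of the others. A product within $S$ contains a minor symbol, and a product outside $S$ contains a major symbol, so these vanish. A product between $i\in S$ and $j\notin S$ is killed by $j$ unless $j$ points to $i$. In that case $j=2$ and $i=1$, and it is killed by $i$.

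\medskip\noindent\textbf{Case 2: three rigid blocks.} They have weight 2 and there are no other blocks. We need to solve equations $\tau_i\tau_j=\pm1$ along a tree or a triangle, and this can be done in fourth roots of unity.

\medskip\noindent\textbf{Case 3: two rigid blocks.} If there is no split block, the common player of the two blocks plays 1 and the others reply.

Suppose that there is one split block. It has weight at most 2, and both its ends lie in rigid blocks. If the rigid blocks are disjoint, let an end with centre $\pm1$ kill the split block, and use (F2) for each rigid block separately. Otherwise $G$ is a triangle. As the total weight is at most 6, some end of the split block has centre $\pm1$ and lies in a rigid block of weight 2. He plays this centre, the reply is $\pm1$, and the last player can reply to that.

If there are two split blocks, the weights are $2,2,1,1$. Contract the rigid blocks. The players in a contracted vertex can make their rigid blocks vanish by playing signs, and one of these signs may be prescribed. So each vertex can kill any one split block at it. The contracted multigraph has two edges, and it has at least two vertices because three players cannot carry four blocks. Apply (F4).

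\medskip\noindent\textbf{Case 4: one rigid block.} Let it join players 1 and 2, and contract it to a vertex $*$. By (F2), $*$ can kill any one block of weight 1 at it while making the rigid block vanish. Let $s$ be the number of other players. If $s=0$ we are done by (F2).

Suppose that $s\ge2$. Then there are three or four split blocks. If there are three, the contracted graph is a triangle, and one of the two blocks at $*$ has weight 1. Let $*$ kill it, and apply (F4) to the remaining tree. If there are four, they have weight 1 and the rigid block is $ab+a'b'$, up to renaming. For $s\ge3$, (F4) applies. Let $s=2$, and call the other players 3 and 4. If they are adjacent, one of them has three blocks and can kill two, leaving a tree. Otherwise each is adjacent to both 1 and 2. The vertex $*$ may choose $a=b'=0$ or $a'=b=0$. If one of these choices kills a block at 3 and a block at 4, we finish with a tree. If neither does, the blocks are, up to renaming,
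\[ab+a'b'+ac+b'c'+a'd+bd',\]
and (F3) applies with $a,b,c,d'$ red.

Finally let $s=1$, so that $G$ is a triangle. Suppose that at player 1 or 2 the centres of the split block and the rigid block differ. Then that player kills his split block, the other replies, and player 3 kills the remaining block. So the centres agree at both players. They lie in $(-1,1)$, so both split blocks have weight at least 2, and hence all three weights equal 2. The split blocks are then $a+a'$ and $b+b'$, each multiplied by a symbol of player 3, and these two symbols differ. This is \eqref{exc}, and it uses all six products.
\end{proof}

Propositions~\ref{sep}, \ref{tame} and \ref{class} prove Theorem~\ref{main} for $l\le5$.

\section{Sets $A$ with small $6A^2+kA$}

It remains to treat one quadratic part. We use one prime to pass a value from one player to another. This idea, and the use of the divergence of $\sum1/p$, both appear in \cite[Section 6]{Mil}, for different expressions.

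\begin{proposition}\label{six}
Every expression $E$ with quadratic part \eqref{exc} is small.
\end{proposition}

\begin{proof}
A player who occurs only in the linear part can cancel his terms with a linear map, modulo any large prime. So assume that there are three players. With $u,v,x,y$ as before,
\[2E=uv+xy+2uc+2vc'+\ell_1u+\ell_2v+\ell_3x+\ell_4y+\ell_5c+\ell_6c'\]
for some integers $\ell_i$. Modulo an odd number, the first player chooses $u$ freely, the second chooses $v$ freely, and the third chooses either $c$ or $c'$ freely. Put $X=x+\ell_4$ and $Y=y+\ell_3$.

Let $p_1<p_2$ be large primes and work in $\Z_{p_1}\oplus\Z_{p_2}$, with subscripts denoting coordinates. Modulo $p_1$, take $u=-\ell_5/2$, and take $c'$ to be the constant with $u+2c'+\ell_2=1$. Then $c$ cancels and $2E=XY+v+\text{constant}$. Modulo $p_2$, take $v=-\ell_6/2$, and take $c$ to be the constant with $v+2c+\ell_1=1$. We obtain
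\[2E=\bigl(X_1Y_1+g(Y),\;X_2Y_2+f(X)\bigr),\]
where $g\colon\Z_{p_1p_2}\to\Z_{p_1}$ and $f\colon\Z_{p_1p_2}\to\Z_{p_2}$ are at our disposal.

Fix an injection $\iota\colon\Z_{p_1}\to\Z_{p_2}$ with a left inverse $\rho$, and set
\[g(Y)=-\rho(Y_2)Y_1,\qquad f(X)=\begin{cases}-X_2\,\iota(X_1)&\text{if }X_2\ne0,\\ 1&\text{if }X_2=0.\end{cases}\]
If the second coordinate of $E$ vanishes, then $X_2\ne0$ and $Y_2=\iota(X_1)$, so the first coordinate vanishes too. Thus $E$ misses the $p_1-1$ values $(t,0)$ with $t\ne0$, a proportion at least $1/(2p_2)$ of the group. Split the large primes into consecutive pairs and apply Observation~\ref{prod}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Covering $\Z_q$ by $40A^2$}

From now on $q$ is arbitrary and $A-A=\Z_q$. For each $x\in\Z_q$ fix $a,a'\in A$ with $a'-a=x$. A \emph{random pair} is the pair $(a,a')$ belonging to a uniformly random $x$. A random vector over $\Z_q$ is \emph{$n$-spread} if, for every $d\mid q$, it takes each value modulo $d$ with probability at most $d^{-n}$. A random pair is $1$-spread.

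\begin{lemma}\label{split}
If $(U_1,\dots,U_r)$ is $n$-spread and $(b,b')$ is an independent random pair, then replacing a coordinate $U_i$ by the two coordinates $U_i+b$, $U_i+b'$ gives an $(n+1)$-spread vector.
\end{lemma}

\begin{proof}
Prescribing the new vector modulo $d$ prescribes $b'-b$ modulo $d$, an event of probability $1/d$. Conditionally on $(b,b')$, it also prescribes $(U_1,\dots,U_r)$ modulo $d$.
\end{proof}

\begin{proposition}\label{fourier}
There are random variables
\[Z_3\in3A^2+2A,\quad Z_8\in8A^2,\quad Z_9\in9A^2+3A,\quad Z_{10}\in10A^2+6A\]
such that, for every $d\mid q$, with $\theta$ ranging over the units of $\Z_d$,
\begin{align*}
\sum_\theta|\E e_d(\theta Z_3)|^2&\le1,& \max_\theta|\E e_d(\theta Z_8)|&\le d^{-1/2},\\
\sum_\theta|\E e_d(\theta Z_9)|^2&\le d^{-1},& \sum_\theta|\E e_d(\theta Z_{10})|&\le d^{-1/2}.
\end{align*}
\end{proposition}

\begin{proof}
We use the standard bilinear estimate, much as Hart and Iosevich \cite{HI} do over finite fields. Let $(X,W)$ and $(Y,W')$ be independent random elements of $\Z_q^r\times\Z_q$. For $\xi\in\Z_d^r$ put $\mu_\theta(\xi)=\E\,e_d(\theta W)1_{X\equiv\xi}$, and define $\nu_\theta$ in the same way from $(Y,W')$. The matrix $d^{-r/2}e_d(\theta\,\xi\cdot\eta)$ is unitary, so
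\begin{equation}\label{bil}
|\E e_d(\theta(X\cdot Y+W+W'))|\le d^{r/2}\|\mu_\theta\|_{\ell^2}\|\nu_\theta\|_{\ell^2}.
\end{equation}
If $W=0$ and $X$ is $n$-spread, then $\|\mu_\theta\|_{\ell^2}^2\le d^{-n}$. If $(X,W)$ is $(n+1)$-spread, then Parseval's identity in the last coordinate gives $\sum_\theta\|\mu_\theta\|_{\ell^2}^2\le d^{-n}$.

Let $(a,a'),(b,b'),(c,c')$ be independent random pairs, and put
\[Z_3=a(b+c)+a'b'+(b+c').\]
Here $(a,a')$ is $1$-spread and $(b+c,b',b+c')$ is $2$-spread by Lemma~\ref{split}. So \eqref{bil} with $r=2$ gives the bound $d^2\cdot d^{-1}\cdot d^{-1}=1$.

Next put
\[U=(a,\;a'+b,\;a'+b'),\qquad V=(a,\;a'+b+c,\;a'+b'),\qquad W=a'+b+c'.\]
By Lemma~\ref{split}, $U$ is $2$-spread and $(V,W)$ is $3$-spread. Let tildes denote an independent copy, write $\langle X,Y\rangle=X_1Y_2+X_2Y_1+X_3Y_3$, and define
\[Z_8=\langle U,\tilde U\rangle,\qquad Z_9=\langle U,\tilde V\rangle+\tilde W,\qquad Z_{10}=\langle V,\tilde V\rangle+W+\tilde W.\]
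These expand into $2+2+4$, $3+2+4$ and $3+3+4$ products respectively. The three remaining bounds follow from \eqref{bil} with $r=3$ and $n=2$, using the Cauchy--Schwarz inequality for the last one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
By Fourier inversion, a random variable $Z$ takes every value in $\Z_q$ if $\sum_{\chi\ne1}|\E\chi(Z)|<1$. The characters of order $d$ are the maps $t\mapsto e_d(\theta t)$ with $\theta$ a unit. For the sum of five independent copies of $Z_8$, the sum over characters is therefore at most
\[\sum_{d\ge2}\varphi(d)d^{-5/2}=\frac{\zeta(3/2)}{\zeta(5/2)}-1=0.947\ldots,\]
where $\varphi$ is Euler's function. Hence $40A^2=\Z_q$. For $Z_{10}$ plus three independent copies of $Z_8$, it is at most $\sum_{d\ge2}d^{-2}<1$, so $34A^2+6A=\Z_q$.

Finally, take $a,a'\in A$ with $a'-a=1$. Then $a^{m-2}$ and $(a')^{m-2}$ generate the unit ideal. So every residue is $t\,a^{m-2}+t'(a')^{m-2}$ for some $t,t'\in\Z_q=40A^2$, and lies in $80A^m$.
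\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(i) and (ii)]
By the Cauchy--Schwarz inequality and Parseval's identity, a random variable $Z$ in $\Z_q$ takes at least $q/\sum_\chi|\E\chi(Z)|^2$ values. Apply this to $Z_3$ and $Z_9$.
\end{proof}

\section{The set $10A^2+6A$ is always large}

The rest of Theorem~\ref{lower} follows by applying the next proposition to $f(t)=q\,\PP(Z_{10}=t)$.

\begin{proposition}\label{zeros}
Let $f=\sum_\chi\hat f(\chi)\chi$ be a real function on $\Z_q$ with mean $1$. Suppose that
\[\sum_{\operatorname{ord}\chi=d}|\hat f(\chi)|\le d^{-1/2}\qquad\text{for every }d\mid q.\]
Then $f$ is non-zero at $cq$ or more points, where $c>0$ is absolute. It is non-zero at $(1-o(1))q$ points as the smallest prime factor of $q$ tends to infinity.
\end{proposition}

We first prove a small-ball estimate for Gaussian polynomials with no restriction on the degree. Dimension-free estimates of this type for analytic functions on a ball are due to Nazarov, Sodin and Volberg \cite{NSV}. Our proof combines the familiar device of rotating between two independent Gaussian vectors with the two-constants theorem.

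\begin{lemma}\label{gauss}
Let $g$ be a real multilinear polynomial in a standard Gaussian vector $X$, with homogeneous parts $g_m$, and put $\|g\|_*^2=\sum_m28^m\,\E g_m^2$. If $L$ is large, $|\E g|\ge e^{-L}$ and $\|g\|_*\le e^L$, then
\[\PP(|g|\le2e^{-L^3})=O(1/L).\]
\end{lemma}

\begin{proof}
Put $\delta=2e^{-L^3}$, $D=\{|g|\le\delta\}$ and $G=\{|g|\ge e^{-L}/2\}$. By the Cauchy--Schwarz inequality, $e^{-L}/2\le e^L\,\PP(G)^{1/2}$, so $\PP(G)\ge e^{-6L}$. Let $Y$ be an independent copy of $X$, and for complex $z$ put $X_z=X\cos z+Y\sin z$. Distinct multilinear monomials in $X_z$ are orthogonal, and $|\cos z|^2+|\sin z|^2\le\cosh4<28$ for $|z|\le2$. Hence in this disc $\E|g(X_z)|^2\le e^{2L}$, and by Jensen's inequality
\begin{equation}\label{logplus}
\E\bigl[\log^+|g(X_z)|\bigm|Y\in G\bigr]\le\tfrac12\log(1+e^{8L})\le5L.
\end{equation}
The function
\[\Phi(z)=\E\bigl[\log\max\{|g(X_z)|,\delta\}\bigm|Y\in G\bigr]\]
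is continuous and subharmonic. It is at most $5L$ on the disc, and $\Phi(\pi/2)\ge-2L$.

Let $\rho=e^{-4L}$, and let $\Phi_0$ be the maximum of $\Phi$ on the segment $[-\rho,\rho]$. The Green function
\[\psi(z)=\log\bigl|z/\rho+\sqrt{z^2/\rho^2-1}\bigr|\]
is harmonic off this segment, vanishes on it, and equals $\log(2|z|/\rho)+O(\rho^2)$ for $|z|\ge1$. Let $\psi_0$ be its minimum on $|z|=2$. The maximum principle on the slit disc gives $\Phi\le\Phi_0+(5L-\Phi_0)\psi/\psi_0$. Since $1-\psi(\pi/2)/\psi_0\gg1/L$, evaluating at $\pi/2$ yields $5L-\Phi_0=O(L^2)$.

Choose $z\in[-\rho,\rho]$ with $\Phi(z)=\Phi_0$. Then $X_z$ and $Y$ are standard Gaussian vectors with correlation $\sin z$. The Hermite expansion shows that the covariance of $1_D(X_z)$ and $1_G(Y)$ is at most $\rho\,\PP(G)^{1/2}$ in absolute value. Therefore $\PP(X_z\in D\mid Y\in G)\ge\PP(D)-e^{-L}$, and \eqref{logplus} gives
\[-O(L^2)\le\Phi_0\le5L-(\PP(D)-e^{-L})\log(1/\delta).\]
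The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zeros}]
Write $q=\prod_pq_p$ as a product of prime powers. A uniformly random $t\in\Z_q$ has independent coordinates $t_p\in\Z_{q_p}$, and each character factors as $\chi(t)=\prod_p\chi_p(t_p)$. Let $L_0$ be large, and put
\[L_{j+1}=L_j^3,\qquad P_j=\exp(L_j^4).\]
Let $f_j$ be the part of the Fourier expansion of $f$ whose characters have orders with no prime factor above $P_j$, and let $\pi_j=\PP(|f_j|\ge e^{-L_j})$. We claim that
\begin{equation}\label{step}
\pi_{j+1}\ge(1-O(1/L_j))\pi_j-e^{-L_j}.
\end{equation}
Write $L=L_j$ and $\delta=e^{-L^3}$, and let $\mathcal G$ be the event $|f_j|\ge e^{-L}$. By Mertens' estimate, $\prod_{p\le P_{j+1}}(1+O(1/p))=L^{O(1)}$.

\medskip\noindent\textbf{The Gaussian model.} For each prime $p\mid q$ in $(P_j,P_{j+1}]$ and each non-trivial character $\chi_p$ of $\Z_{q_p}$, put
\[\Gamma_{\chi_p}=q_p^{-1/2}\sum_{s\in\Z_{q_p}}\chi_p(s)X_{p,s},\]
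where the $X_{p,s}$ are independent real standard Gaussians. The families $(\Gamma_{\chi_p})$ and $(\chi_p(t_p))$ have the same first and second moments, and $\|\Gamma_{\chi_p}\|_4\le2$. Let $F$ be obtained from $f_{j+1}$ by replacing each of these $\chi_p(t_p)$ by $\Gamma_{\chi_p}$.

For fixed $(t_p)_{p\le P_j}$, the function $F$ is a real multilinear polynomial $g$ in the Gaussians, with mean $f_j$. Averaging over these $t_p$ and using orthogonality,
\[\E\|g\|_*^2\le\sum_d\frac{28^{\omega(d)}}{d}=L^{O(1)},\]
where $d$ runs over the integers with no prime factor above $P_{j+1}$, and $\omega(d)$ counts distinct prime factors. Markov's inequality and Lemma~\ref{gauss} give
\begin{equation}\label{model}
\PP(\mathcal G\text{ and }|F|\le2\delta)\le O(\pi_j/L)+L^{O(1)}e^{-2L}.
\end{equation}

\medskip\noindent\textbf{Comparison with the model.} We use Lindeberg replacement, as in the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. Take a smooth $\phi$ with $1_{[-\delta,\delta]}\le\phi\le1_{[-2\delta,2\delta]}$ and $|\phi'''|=O(\delta^{-3})$, and make the replacements one prime at a time. At the prime $p$ we pass from $H+D$ to $H+D'$, where $H$ collects the terms not involving $p$. Conditionally on all other coordinates, $H$ and $\mathcal G$ are determined, while $D$ and $D'$ have mean zero and equal variances. By Taylor's theorem, the expectation of $1_{\mathcal G}\phi(\cdot)$ changes by $O(\delta^{-3})(\|D\|_4^3+\|D'\|_4^3)$.

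Write $D=\sum_{T\ni p}D_T$, grouping the characters by the set $T$ of primes dividing their order. Each $D_T$ is real, and the hypothesis gives
\[\|D_T\|_4\le\prod_{p'\in T}\Bigl(2\sum_{e\ge1}(p')^{-e/2}\Bigr)\le\prod_{p'\in T}\frac8{\sqrt{p'}}.\]
If $R,S$ are real random variables with $\E R^3S=0$, then $\E(R+S)^4\le\E(R^4+8R^2S^2+3S^4)$, and so $\|R+S\|_4^2\le\|R\|_4^2+4\|S\|_4^2$. Apply this for each prime in turn, with $S$ the sum of the terms involving that prime. We get
\[\|D\|_4^2\le\sum_{T\ni p}4^{|T|}\|D_T\|_4^2\le\frac{256}p\prod_{p'\le P_{j+1}}\Bigl(1+\frac{256}{p'}\Bigr)=\frac{L^{O(1)}}p,\]
and the same bound holds for $D'$. The total change is therefore at most
\[\delta^{-3}L^{O(1)}\sum_{p>P_j}p^{-3/2}\le L^{O(1)}\exp(3L^3-L^4/2).\]
Together with \eqref{model}, this gives $\PP(\mathcal G\text{ and }|f_{j+1}|<\delta)\le O(\pi_j/L)+e^{-L}$, which proves \eqref{step}.

\medskip\noindent\textbf{Conclusion.} Since $f_j=f$ for large $j$, iterating \eqref{step} gives
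\[\PP(f\ne0)\ge(1-O(1/L_0))\pi_0-O(e^{-L_0}).\]
We have $\E f_0=1$ and $\E f_0^2\le\prod_{p\le P_0}(1-1/p)^{-1}=O(L_0^4)$, so $\pi_0\gg L_0^{-4}$ by the Cauchy--Schwarz inequality. Taking $L_0$ to be a large absolute constant proves the first assertion. If $q$ has no prime factor up to $P_0$, then $f_0=1$ and $\pi_0=1$. Letting $L_0$ grow proves the second.
\end{proof}

\section{Concluding remarks}

Three values of $l$ remain undecided.

\begin{question}
Does the conclusion of Theorem~\ref{main} hold for $l=7$, $8$ or $9$?
\end{question}

The argument of Section 5 relies on exact cancellation, and we do not see how to accommodate a seventh product. For $l=9$ and $k\ge3$, Theorem~\ref{lower}(ii) leaves room for a saving of at most a factor $O(\log\log q)$. Removing this factor seems to need more than the estimate for $Z_9$ in Proposition~\ref{fourier}: a uniformly random unit of $\Z_q$, for square-free $q$, satisfies the same estimate with $1/\varphi(d)$ in place of $1/d$.

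We have made little attempt to optimize the constants in Theorem~\ref{cover}.

\begin{question}
What is the least $l$ such that $A-A=\Z_q$ implies $lA^2=\Z_q$ for every $q$?
\end{question}

By Theorems~\ref{main} and~\ref{cover}, the answer lies between $7$ and $40$.

\end{document}
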